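\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\db}{\bar\partial}
\newcommand{\vmin}{\varphi_{\min,L}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Minimal singularities along smooth base loci]{Metrics with minimal singularities along smooth base loci, with and without holomorphic tubular neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosono and Koike computed the minimal singularities of a big line bundle whose stable base locus $Y$ is smooth and has a holomorphic tubular neighborhood. We prove their formula without the splitting and negativity of the normal bundle and without any condition on $K_Y$. For negative normal bundles, a condition of finite order can replace the tubular neighborhood. For hypersurfaces, we show that their positivity assumptions determine the leading term of the singularity on an arbitrary neighborhood, by means of an extension theorem valid for all line bundles. Examples show that the full formula can then fail and that our positivity thresholds are sharp.
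\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extent to which the \emph{metrics with minimal singularities} of a line bundle $L$ on a projective manifold $X$ are determined by data on the stable base locus $\mathbf B(L)$. Such a metric $h_{\min,L}=e^{-\vmin}$ exists whenever $L$ is pseudo-effective \cite{DPS}, and it is locally bounded off $\mathbf B(L)$. Its behavior along $\mathbf B(L)$ refines the divisorial Zariski decomposition \cite{B}.

Koike determined $\vmin$ for the examples of Nakayama \cite{K1} and Zariski \cite{K2}. Hosono and Koike \cite{HK} unified these results. They proved formula \eqref{eq:split} below when $L$ is big, $Y=\mathbf B(L)$ is smooth with normal bundle $N$, and the following hold (we write line bundles additively):
\begin{itemize}
\item[(H1)] $N=N_1\oplus\dots\oplus N_r$ is a sum of line bundles;
\item[(H2)] each $-N_\lambda$ is ample;
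\item[(H3)] each $L|_Y-N_\lambda$ is ample;
\item[(H4)] each $-K_Y-N_\lambda$ is ample;
\item[(H5)] $Y$ has a holomorphic tubular neighborhood, that is, the germ of $X$ along $Y$ is isomorphic to that of $N$ along its zero section.
\end{itemize}
We remove (H1), (H4) and either one of (H2), (H3), and we study what survives without (H5). Here is one application. It was obtained in \cite{HK} under the additional assumptions (H3) and (H5).

\begin{theorem}\label{thm:restr}
Let $Y$ be a smooth connected hypersurface in a projective manifold $X$ such that $-N$ and $-K_Y-N$ are ample. If $\mathbf B(L)\subset Y$ and $L|_Y$ is pseudo-effective, then $h_{\min,L}|_Y$ is a metric with minimal singularities on $L|_Y$.
\end{theorem}

Now let $Y\subset X$ be a connected submanifold of any codimension $r\ge1$. Let $p\colon E=\mathbf P(N)\to Y$ be the bundle of lines in $N$, and put
\[
A=\OO_E(1),\qquad L_t=p^*(L|_Y)+tA .
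\]
For $r=1$ we have $E=Y$ and $A=-N$.

\begin{condition}\label{cond}
(i) In some neighborhood of $Y$, the set $\mathbf B(L)$ is contained in $Y$.
(ii) $L_T$ is ample for some real number $T>0$.
\end{condition}

Either of (H2) and (H3) implies (ii), the latter with $T=1$. Let $t_0$ be the least $t\geq0$ for which $L_t$ is pseudo-effective. Fix smooth metrics on $L$ and $A$, and let $V_t\le 0$ be the equilibrium potential of the induced metric on $L_t$ (see \S\ref{ss:env}).

We call $Y$ \emph{linear to order $k$} if it is covered by charts $(y_j,z_j)$ of $X$ with $Y=\{z_j=0\}$ and
\begin{equation}\label{eq:linear}
y_j=g_{ji}(y_i)+O(|z_i|^k),\qquad z_j=G_{ji}(y_i)z_i+O(|z_i|^{k+1}).
\end{equation}
Every submanifold is linear to order $1$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Assume Condition \ref{cond} and one of the following:
\begin{itemize}
\item[(a)] $Y$ has a holomorphic tubular neighborhood;
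\item[(b)] $A$ is ample and, for some $k\ge1$, $Y$ is linear to order $k$ and $T_E\otimes A^{\otimes k}$ is Griffiths positive;
\item[(c)] $L_{t_0}$ has a smooth semi-positive metric.
\end{itemize}
Then, near every point of $Y$ and for $z\ne0$,
\begin{equation}\label{eq:main}
\vmin(y,z)=\max_{t_0\le t\le T}\bigl(t\log|z|^2+V_t(y,[z])\bigr)+O(1).
\end{equation}
The coordinates come from linear coordinates on $N$ in case \textup{(a)}, satisfy \eqref{eq:linear} in case \textup{(b)}, and are arbitrary in case \textup{(c)}.

Suppose moreover that $N=\bigoplus N_\lambda$ and that $z$ is adapted to the splitting. Let $\Box$ be the set of $\alpha\in\mathbb R^r_{\ge0}$ such that $\sum\alpha_\lambda\le T$ and $L|_Y-\sum\alpha_\lambda N_\lambda$ is pseudo-effective, and let $V_\alpha$ be the equilibrium potential of this bundle. Then
\begin{equation}\label{eq:split}
\vmin(y,z)=\max_{\alpha\in\Box}\Bigl(\sum_\lambda\alpha_\lambda\log|z_\lambda|^2+V_\alpha(y)\Bigr)+O(1).
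\end{equation}
\end{theorem}

Case (a) with $T=1$ contains the main theorem of \cite{HK}. When $A$ is ample, the positivity in (b) holds for all large $k$. Case (b) with $k=1$ and case (c) assume nothing about the neighborhood. For instance, (c) covers every negative smooth curve in a surface. If $L$ is flat on such a curve, Chen and Xiao \cite{CX} have constructed a semi-positive metric near it which is even Lipschitz.

On an arbitrary neighborhood, a numerical condition still gives the leading term of \eqref{eq:main}. We identify $E$ with the exceptional divisor of the blow-up $W$ of $X$ along $Y$.

\begin{theorem}\label{thm:lead}
Assume Condition \ref{cond}, and that $A$ and $A-K_E$ are ample. Then there are quasi-plurisubharmonic functions $\Phi_t\le0$, $t_0\le t\le T$, on a fixed neighborhood of $E$ in $W$, such that $\Phi_t|_E=V_t+O(1)$ uniformly in $t$ and
\[
\vmin=\sup_{t}\bigl(t\log|z|^2+\Phi_t\bigr)+O(1)=t_0\log|z|^2+\Phi_{t_0}+O(1).
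\]
In particular, the generic Lelong number of $\vmin$ along $Y$ is $t_0$.
\end{theorem}

If $r=1$, or more generally if $N$ is a sum of isomorphic line bundles, the two ampleness assumptions are exactly (H2) and (H4). Theorem \ref{thm:restr} is the case $r=1$, $t_0=0$. The proof rests on an extension theorem in which the line bundle is arbitrary.

\begin{theorem}\label{thm:ext}
Let $E$ be a compact connected smooth hypersurface in a complex manifold $W$, and let $A=\OO_W(-E)$. Assume that $A|_E$ and $A|_E-K_E$ are ample. Then there are neighborhoods $U\Subset U_1$ of $E$, a K\"ahler form $\omega$ near $\overline{U_1}$ and constants $\ep_0,C>0$ with the following property. Let $M$ be any Hermitian holomorphic line bundle on $U_1$, and let $\ell\ge1$ satisfy $-\ell\ep_0\omega\le\Theta_M\le\ell\ep_0\omega$. Then every $s\in H^0(E,M)$ extends to some $\sigma\in H^0(U,M)$ with
\[
\int_U|\sigma|^{2/\ell}\,dV_W\le C\int_E|s|^{2/\ell}\,dV_E .
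\]
\end{theorem}

Note that $A|_E-K_E=-(K_W+2E)|_E$ and that the pair $(W,2E)$ is not log canonical, so the usual extension theorems for adjoint bundles do not apply directly. The closest result we know is that of de Fernex and Hacon \cite{dFH}, which extends sections from a fiber of a family of Fano varieties. For a K\"ahler class, all quasi-plurisubharmonic potentials extend from a submanifold \cite{NPSWZ}. For general pseudo-effective classes extension can fail, even from a fiber of a smooth family \cite{Q}.

The example of \cite{BEGZ} discussed in \cite{HK} violates (H2) as well as (H5), so it does not decide whether (H5) is needed. We settle this point.

\begin{theorem}\label{thm:sharp}
\textup{(1)} For $r=1$ and for $r=2$ there is a big line bundle with $\mathbf B(L)=Y$ satisfying \textup{(H1)--(H4)} for which \eqref{eq:split} fails in every coordinate system.

\textup{(2)} Theorems \ref{thm:restr} and \ref{thm:lead} fail if $A-K_E$ is only assumed nef and big.

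\textup{(3)} In case \textup{(b)} with $k=1$, the bundle $T_E\otimes A$ cannot be replaced by the real twist $T_E\otimes A^{\otimes\kappa}$ for any $\kappa>1$.
\end{theorem}

To prove Theorem \ref{thm:main} we localize by the maximum construction of \cite{K2,HK}. We solve the problem on $N$ by Kiselman's Legendre transform \cite{Ki}, a standard tool for envelopes (compare \cite{RW}). We then move plurisubharmonic functions between $N$ and $X$ by taking maxima over shrinking balls. The proof of Theorem \ref{thm:ext} runs Siu's induction \cite{S} on the non-klt scheme of $(W,2E)$. The estimate comes from a monotonicity formula, in the spirit of \cite{BL}, for $L^{2/\ell}$-minimal extensions of the kind used in \cite{BP}.

Section 2 contains preliminaries and \S3 treats total spaces of vector bundles. Theorem \ref{thm:main} is proved in \S4, Theorems \ref{thm:ext} and \ref{thm:lead} in \S5, and Theorem \ref{thm:sharp} in \S6.

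\section{Preliminaries}

\subsection{Singular Hermitian metrics}\label{ss:env}
We write $dd^c=i\partial\db$, abbreviate plurisubharmonic to psh, and give $\log|z|^2$ Lelong number $1$. For a smooth closed real $(1,1)$-form $\theta$ in a pseudo-effective class on a compact manifold, the \emph{equilibrium potential} is the largest nonpositive $\theta$-psh function. Changing the reference metrics changes $V_t$ and $V_\alpha$ by uniformly bounded functions, so we may choose these metrics freely. We take for $\vmin$ the equilibrium potential of a curvature form $\theta$ of $L$.

\begin{lemma}[cf.\ \cite{K2,HK}]\label{lem:loc}
Assume Condition \ref{cond}\,\textup{(i)}, and let $U_0\Subset U$ be small neighborhoods of $Y$. There is a constant $C$ such that every $\theta$-psh function $u\le0$ on $U$ satisfies $u\le\vmin+C$ on $U_0$.
\end{lemma}

\begin{proof}
Choose $C$ with $\vmin\ge-C$ near $\partial U_0$. The function equal to $\max(u-C,\vmin)$ on $U_0$ and to $\vmin$ elsewhere is $\theta$-psh and nonpositive.
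\end{proof}

Pull-back identifies $\theta$-psh functions near $Y$ in $X$ with those near $E$ in $W$. We also use a standard consequence of Siu's decomposition and Demailly's regularization (see \cite[\S2]{B}).

\begin{lemma}\label{lem:lelong}
Suppose that a closed positive current in a class $\alpha$ on a projective manifold has generic Lelong number $\nu$ along a prime divisor $Z$. Then $\alpha-\nu Z$ is pseudo-effective on a resolution of $Z$.
\end{lemma}

Applying this to $E\subset W$, we get $\nu\geq t_0$ for $\vmin$, that is,
\begin{equation}\label{eq:upper}
\vmin\le t_0\log|z|^2+O(1).
\end{equation}

\subsection{Logarithmic coordinates}\label{ss:log}
Let $E\subset W$ be a compact smooth hypersurface with local coordinates $(y,z)$, $E=\{z=0\}$. A metric on $A=\OO_W(-E)$ with local weight $\psi$ and curvature $\omega=dd^c\psi$ defines a global function $\rho=|z|^2e^{\psi}$. If $A|_E$ is ample, we can arrange that $\omega$ is K\"ahler near $E$: first make $\omega|_E>0$, then replace $\rho$ by $\rho e^{C\rho}$.

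Off $E$ we use the coordinates $\zeta=(y,\log z)$. The fields $\partial/\partial\zeta$ form a frame of $T_W(-\log E)$. Let $\beta$ be the $(1,1)$-form on $W\setminus E$ given by a Hermitian metric on this bundle. It is comparable to the Euclidean form in $\zeta$. A smooth function on $W$ has bounded $\zeta$-derivatives of every order. Since $dz=z\,d\log z$, a smooth real $(1,1)$-form $\alpha$ satisfies, near $E$,
\begin{align}
\alpha|_E=0&\ \Longrightarrow\ -C\sqrt\rho\,\beta\le\alpha\le C\sqrt\rho\,\beta,\label{eq:small}\\
\alpha|_E>0&\ \Longrightarrow\ \alpha+b\,i\partial\log\rho\wedge\db\log\rho\ge(C^{-1}b-C\sqrt\rho)\beta\quad(0\le b\le1).\label{eq:pos}
\end{align}

\section{Vector bundles}

Let $N=\bigoplus N_\lambda$ be a sum of Hermitian line bundles over a compact connected manifold $S$. Let $\rho_\lambda$ be the squared norm on $N_\lambda$ and $\omega_\lambda$ the curvature of $-N_\lambda$. Let $\theta$ be a smooth closed real $(1,1)$-form on $S$ with $\theta+T\omega_\lambda\ge0$ for all $\lambda$. Define $\Box$ and $V_\alpha$ as in Theorem \ref{thm:main}, using the forms $\theta_\alpha=\theta+\sum\alpha_\lambda\omega_\lambda$.

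\begin{proposition}\label{prop:model}
The function
\[
\Psi=\max_{\alpha\in\Box}\Bigl(\sum\alpha_\lambda\log\rho_\lambda+V_\alpha\Bigr)\qquad(0\log0:=0)
\]
is $\theta$-psh on $N$. Every $\theta$-psh function $u$ defined near the zero section satisfies $u\le\Psi+O(1)$ near it.
\end{proposition}

\begin{proof}
If $\alpha_j\to\alpha$ in $\Box$, the functions $V_{\alpha_j}$ have supremum $0$, and each of their $L^1$ cluster points is at most $V_\alpha$. By Hartogs' lemma, $V_\alpha(y)$ is upper semicontinuous in $(\alpha,y)$. Since $\Box$ is compact, the maximum is attained and is upper semicontinuous. Each term is $\theta$-psh, hence so is $\Psi$.

A dilation of $N$ changes $\Psi$ by a bounded function, so we may assume that $u\le0$ on $\{\max\rho_\lambda<2\}$. Replace $u$ by its maximum over the orbits of $(S^1)^r$, and then by $\max(u,T\max_\lambda\log\rho_\lambda)$. This extends to all of $N$ as $T\max_\lambda\log\rho_\lambda$.

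Now $u=f(y,x)$ with $x_\lambda=\log\rho_\lambda$. The function $f(y,\cdot)$ is finite and convex on $\mathbb R^r$, and $f\le T\max(0,x_1,\dots,x_r)$. Its subgradients $\alpha$ therefore satisfy $\alpha_\lambda\geq0$ and $\sum\alpha_\lambda\le T$. With $\alpha$ ranging over this simplex,
\[
f(y,x)=\max_\alpha\bigl(\alpha\cdot x+f_\alpha(y)\bigr),\qquad f_\alpha(y)=\inf_x\bigl(f(y,x)-\alpha\cdot x\bigr).
\]
By Kiselman's minimum principle \cite{Ki}, applied in the variables $\log z_\lambda$, the function $f_\alpha$ is $\theta_\alpha$-psh or identically $-\infty$. In the first case $\alpha\in\Box$, and $f_\alpha\le f(\cdot,0)\le0$ gives $f_\alpha\le V_\alpha$. Hence $u\le\Psi$.
\end{proof}

For an arbitrary vector bundle $N$ on $Y$, the blow-up of the zero section is the total space $W'$ of the line bundle $-A$ over $E$. Under Condition \ref{cond}\,(ii), the proposition applies to $W'$, with the pull-back $\theta'$ of $\theta|_Y$. So the right side of \eqref{eq:main} is, up to $O(1)$, the least singular $\theta'$-psh germ along the zero section of $N$. If $N$ splits, then each $L|_Y-TN_\lambda$ is ample, and the proposition says the same of \eqref{eq:split}. Thus the two formulas are equivalent.

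\section{Proof of Theorem \ref{thm:main}}

\subsection{Gaining positivity}
The next lemma lets us compare curvature forms instead of line bundles. This is why (H4) is not needed.

\begin{lemma}\label{lem:gain}
In the setting of \S\ref{ss:log}, suppose that $(\theta+T\omega)|_E>0$ for some choice of the metric on $A$. Let $u$ be quasi-psh and bounded above on a punctured neighborhood of $E$, with $\theta+dd^cu\ge-C\sqrt\rho\,\beta$. For each $\ep\in(0,1/2)$ there is a $\theta$-psh function $u'\ge u$ near $E$ with $\theta+dd^cu'\ge\rho^\ep\beta$ off $E$.
\end{lemma}

\begin{proof}
We may assume $u<0$ and $\rho<1$. Choose $T'>T$ with $(\theta+T'\omega)|_E>0$, and $a>0$ with $a(T+T')<\ep$. Put $u_0=u$, $u_1=T\log\rho$, $u_2=T'\log\rho$, and
\[
u'=\frac1a\log\sum_j e^{au_j},\qquad p_j=e^{a(u_j-u')}.
\]
For smooth $u$,
\[
\theta+dd^cu'=\sum_jp_j(\theta+dd^cu_j)+a\sum_{j<l}p_jp_l\,i\partial(u_j-u_l)\wedge\db(u_j-u_l).
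\]
Keep only the term $(j,l)=(1,2)$ of the second sum. Since $p_1p_2\ge\rho^{a(T+T')}/9$, \eqref{eq:pos} gives
\[
\theta+dd^cu'\ge\bigl(C_1^{-1}\rho^{a(T+T')}-C_1\sqrt\rho\bigr)\beta .
\]
This inequality passes to general $u$ by local regularization. Near $E$ its right side exceeds $\rho^\ep\beta$, for any choice of the metric defining $\rho$. Being bounded above, $u'$ extends across $E$.
\end{proof}

\subsection{Comparison of two neighborhoods}
Let $W$ be the blow-up of $X$, and let $W'$ and $\theta'$ be as in \S3. The charts \eqref{eq:linear} induce charts of $W$ with base coordinates $(y,z_2/z_1,\dots,z_r/z_1)$ and normal coordinate $z_1$, up to permutation. They induce corresponding charts of $W'$. From now on $(y_j,z_j)$ denotes these charts, and $\iota_j$ is the local map from $W$ to $W'$ which is the identity in the $j$-th chart. By \eqref{eq:linear}, the transition maps $F_{ji}$ of $W$ and $F'_{ji}$ of $W'$, written in logarithmic coordinates, satisfy
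\begin{equation}\label{eq:trans}
F_{ji}-F'_{ji}=O(|z|^k).
\end{equation}
Their derivatives of positive order are bounded.

\begin{proposition}\label{prop:transfer}
Assume \textup{(a)} or \textup{(b)}. For each $\theta'$-psh germ $u$ along $E\subset W'$ there is a $\theta$-psh germ $\tilde u$ along $E\subset W$ with $\tilde u\ge u\circ\iota_j$ near $E$ for all $j$. The same holds with $W$ and $W'$ exchanged.
\end{proposition}

\begin{proof}
In case (a) the $\iota_j$ glue, and the claim follows from \eqref{eq:small} and Lemma \ref{lem:gain}. Assume (b). The argument below is symmetric in $W$ and $W'$.

\emph{Step 1: a metric.} The bundle $T_W(-\log E)|_E\otimes A^{\otimes k}$ is an extension of $T_E\otimes A^{\otimes k}$ by $A^{\otimes k}$. An extension of Griffiths positive bundles is Griffiths positive, as one sees by scaling the extension class towards $0$. Take $\omega$ K\"ahler near $E$. Then there are a metric $g$ on $T_W(-\log E)$ and a number $\kappa\in(k-1/2,k)$ such that $\Theta_g+\kappa\omega$ is Griffiths positive on $E$. Put $\ep=(k-\kappa)/4$. By \eqref{eq:pos}, the locally defined metric $G=g\,e^{-\kappa\psi-\rho^\ep}$ satisfies
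\begin{equation}\label{eq:G}
\Theta_G\ge C^{-1}\rho^\ep\beta
\end{equation}
near $E$, in the sense of Griffiths. By Lemma \ref{lem:gain} we may assume that $\theta'+dd^cu\ge\rho^\ep\beta$ on $W'$.

\emph{Step 2: a family of balls.} Let $x\in W\setminus E$ and $x'\in W'\setminus E$ have close logarithmic coordinates. Regard $d_j=\zeta_j(x')-\zeta_j(x)$ as a vector in $T_W(-\log E)_x$ by means of the $j$-th frame. With a partition of unity $\chi_j$, set
\[
D(x,x')=\Bigl|\sum\chi_j(x)d_j\Bigr|_g^2\,\rho(x)^{-\kappa}e^{-\rho(x)^\ep}.
\]
In the $i$-th chart write $d_i=z^\kappa v$, with a local branch of $z^\kappa$. Then $(\zeta,v)$ are holomorphic coordinates for the pair $(x,x')$. For bounded $v$, \eqref{eq:trans} gives, in the $i$-th frame,
\[
d_j=(dF_{ji})^{-1}\bigl(F'_{ji}(\zeta+z^\kappa v)-F_{ji}(\zeta)\bigr)=z^\kappa\bigl(v+O(|z|^\kappa+|z|^{k-\kappa})\bigr).
\]
The error is holomorphic, so Cauchy's estimates yield
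\begin{equation}\label{eq:D}
D(\zeta,v)=|v|_G^2+O(\rho^{2\ep})\quad\text{in the $C^2$ norm}.
\end{equation}
Let $\Sigma$ be the set of pairs with $|v|_G\le2$ and $D\le1$. By the preceding formulas, near $E$ it is independent of the chart, is proper over $W\setminus E$, and contains the graph $\{v=0\}$ of each $\iota_i$. Hence
\[
\tilde u(x)=\max\{u(x'):(x,x')\in\Sigma\}
\]
is upper semicontinuous and bounded above, and $\tilde u\ge u\circ\iota_i$.

\emph{Step 3: holomorphic sections of $\Sigma$.} We claim that through each point $(\zeta_0,v_0)\in\Sigma$ near $E$ there passes a holomorphic germ $v(\zeta)$ with graph in $\Sigma$ and $|dv(\zeta_0)|\le C$. If $D<1$ at the point, take $v$ constant.

Otherwise, start with the affine map $v$ through $v_0$ whose covariant derivative for $G$ vanishes at $\zeta_0$. Put $f(\zeta)=D(\zeta,v(\zeta))$. By \eqref{eq:G} and \eqref{eq:D}, at $\zeta_0$ we have
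\[
\partial f=O(\rho^{2\ep}),\qquad dd^cf\le-C^{-1}\rho^\ep\beta,\qquad \sum_a v_a\,\partial D/\partial v_a=1+O(\rho^{2\ep}).
\]
Add $P(\zeta)v_0$ to $v$, where $P$ is a holomorphic polynomial of degree at most two vanishing at $\zeta_0$. A linear part of size $O(\rho^{2\ep})$ makes $\partial f(\zeta_0)=0$ and changes $dd^cf(\zeta_0)$ by $O(\rho^{2\ep})$. The quadratic part can then be chosen to cancel the holomorphic second derivatives of $f$, and it does not affect $dd^cf(\zeta_0)$. Now $f$ has a local maximum at $\zeta_0$, which proves the claim.

\emph{Step 4: conclusion.} Given $x_0$, choose a point of $\Sigma$ realizing $\tilde u(x_0)$, and let $S(\zeta)=\zeta+z^\kappa v(\zeta)$ with $v$ from Step 3. Then $u\circ S\le\tilde u$ near $x_0$, with equality at $x_0$. There $dS=\mathrm{id}+O(|z|^\kappa)$ and $\kappa>1/2$. So near $x_0$,
\[
\theta+dd^c(u\circ S)\ge\theta-S^*\theta'+S^*(\rho^\ep\beta)\ge(C^{-1}\rho^\ep-C\rho^{1/4})\beta\ge0 .
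\]
Thus $\tilde u$ plus a local potential of $\theta$ satisfies the sub-mean inequality on all small circles centered at $x_0$. Hence $\tilde u$ is $\theta$-psh off $E$, and it extends across $E$.
\end{proof}

\subsection{End of the proof}
Let $\Psi$ be the function of Proposition \ref{prop:model} on $W'$, and assume (a) or (b). Proposition \ref{prop:transfer} applied to $\Psi$, followed by Lemma \ref{lem:loc}, gives $\Psi\circ\iota_j\le\vmin+O(1)$. Applied to $\vmin$ and followed by Proposition \ref{prop:model}, it gives the reverse inequality.

In case (c), $V_{t_0}$ is bounded, so the right side of \eqref{eq:main} is $t_0\log|z|^2+O(1)$. Choose a smooth function $f$ on $W$ with $(\theta+t_0\omega+dd^cf)|_E\ge0$. Lemma \ref{lem:gain} applies to $u=t_0\log\rho+f$, and Lemma \ref{lem:loc} gives $\vmin\ge t_0\log\rho+O(1)$. The reverse inequality is \eqref{eq:upper}. \qed

\section{An extension theorem and proof of Theorem \ref{thm:lead}}

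We work in the setting of Theorem \ref{thm:ext}, with $n=\dim E\ge1$. Put $H=-(K_W+2E)$, so that $H|_E=A-K_E$ is ample. Choose $\rho$ with $\omega$ K\"ahler near $E$. After shrinking $W$ and scaling $\rho$, we have $U=\{\rho<1\}\Subset U_1=\{\rho<2\}\Subset W$. The function $\rho$ is strictly psh off $E$. By \cite{G} there is a proper modification $\pi$ from $U_1$ onto a Stein space which contracts $E$ to a point. Both $A$ and $H$ are $\pi$-ample near $E$.

In \S\S\ref{ss:first}--\ref{ss:ind}, sections and cohomology are those of the germ of $W$ along $E$. We use relative Serre vanishing and the relative Kawamata--Viehweg theorem \cite{Na}. The latter says that if $\phi\colon\widetilde W\to W$ is a projective modification with $\widetilde W$ smooth, and $B$ is a $\pi\phi$-nef $\mathbb Q$-divisor with simple normal crossing fractional part, then $K_{\widetilde W}+\lceil B\rceil$ has no higher cohomology on the germ along $\phi^{-1}(E)$. Relative bigness is automatic, because $\pi\phi$ is bimeromorphic.

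We use the measure $d\mathfrak m=\rho^{-2}dV_W$, which has infinite mass near each point of $E$.

\subsection{A first extension}\label{ss:first}
Let $M$ be a line bundle near $E$, and let $s\in H^0(E,M)$ define a prime divisor $Z$.

\begin{lemma}\label{lem:tau}
For some $p_1\ge1$ there are generating sections $a=(a_i)$ of $p_1H$ and sections $\tau=(\tau_i)$ of $M+p_1H$ such that $\tau|_E=sa$ and, near $E$,
\begin{equation}\label{eq:good}
\int\frac{|\tau\wedge a|^2}{|\tau|^2}\,d\mathfrak m<\infty,\qquad\text{where }\tau\wedge a=(\tau_ia_j-\tau_ja_i)_{i,j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\colon E'\to E$ be a log resolution, with $\phi^*Z=Z'+F$, $Z'$ smooth and $F$ exceptional. Let $\mathfrak a_1=\phi_*\OO(K_{E'/E}-F)$ be the adjoint ideal. Twist the exact sequence
\[
0\to\OO(K_E)\to\OO(K_E+Z)\otimes\mathfrak a_1\to\phi_*\OO(K_{Z'})\to0
\]
of \cite[Proposition 9.3.48]{La} by $H$. Kodaira and Kawamata--Viehweg vanishing give
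\begin{equation}\label{eq:van}
H^1(E,\OO(M+A)\otimes\mathfrak a_1)=0 .
\end{equation}
Let $\mathfrak a_{k+1}$ be generated by $\mathfrak a_k$ and the first derivatives of its elements. Then $\mathfrak a_k=\OO_E$ for large $k$.

Locally on $E'$, let $J$ be the Jacobian of $\phi$, and write $\phi^*s=ex$ with $e$ and $x$ equations of $F$ and $Z'$. If $\eta$ is a holomorphic vector field on a chart of $E$, then $J\phi^*\eta$ is holomorphic and tangent to every exceptional divisor. Indeed, its contraction with the coordinate $n$-form is the pull-back of an $(n-1)$-form, and this restricts to zero on a divisor whose image has dimension at most $n-2$. Hence $J\phi^*\eta$ preserves each fractional ideal $(e/J^k)$. It follows that $s$ and its first derivatives lie in $\mathfrak a_1$, and by induction that
\begin{equation}\label{eq:ak}
\phi^*\mathfrak a_k\subset(e/J^k).
\end{equation}

For $j=1,2$, let $\mathcal I_j\subset\OO_W$ be the coherent ideal consisting, along $E$, of the germs $\sum_{k\ge j}g_k(y)z^k$ with $g_k\in\mathfrak a_k$. By Taylor's formula it is independent of the chart, and the local lifts $s(y)$ of $s$ agree modulo $\mathcal I_1$. We have $\mathcal I_1/\mathcal I_2=\mathfrak a_1\otimes A$. By \eqref{eq:van}, there are local lifts $f=s(y)+zg(y)$, with $g\in\mathfrak a_1$, which agree modulo $\mathcal I_2$. For large $p_1$, Serre vanishing gives sections $\tau_i\equiv fa_i$ modulo $\mathcal I_2$. Writing $|\mathcal I_2|$ for the norm of a system of generators, we obtain
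\[
|\tau\wedge a|/|\tau|\le C\min(1,|\mathcal I_2|/|f|).
\]

To integrate this bound, pull back by $\phi$ in the variable $y$ and substitute $z=Jw$. The measure $d\mathfrak m$ becomes comparable to $|w|^{-4}dV_{E'}\,i\,dw\wedge d\bar w$, so it suffices to consider small $|w|$. By \eqref{eq:ak}, $|\mathcal I_2|\le C|e||w|^2$ and $f=ex'$, where $x'=x+wg'$ with $g'$ holomorphic. For small $w$, either $x'$ is a unit or $(x',w)$ is part of a coordinate system. Finally,
\[
\min(|w|^{-4},|x'|^{-2})\le|w|^{-1}|x'|^{-3/2},
\]
and the right side is locally integrable.
\end{proof}

\subsection{Removing the twist}\label{ss:ind}
Fix $\tau$ as above. Consider weights $\Phi=\frac1m\log|\sigma|^2$ on $M+tH$, where $\sigma$ is a finite family of sections of $m(M+tH)$. Call $\Phi$ \emph{admissible} if $\Phi-\log|\tau|^2$, computed with smooth metrics, is bounded near $E$ outside a set of finite $\mathfrak m$-measure.

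\begin{lemma}\label{lem:step}
Let $p,q\ge1$ be integers, and suppose that $M+\frac pqH$ has an admissible weight. Then $s^qb|_E$ extends to a neighborhood of $E$ for each section $b$ of $(p-1)H$. If $(p-1)H$ is globally generated, then $M+\frac{p-1}qH$ has an admissible weight.
\end{lemma}

\begin{proof}
Let $\Phi$ be the weight. Take a log resolution $\phi\colon\widetilde W\to W$ of $E$, of the ideal $(\tau)$ and of $\Phi$. Let $G$ be the fixed divisor of $\phi^*\tau$, and $D$ the $\mathbb Q$-divisor of poles of $\phi^*\Phi$. Write
\[
K_{\widetilde W}-\phi^*(K_W+2E)=P-\Gamma,
\]
where $P$ and $\Gamma$ are effective without common components. The divisor $P$ is exceptional, and $\Gamma$ is compact and contains the strict transform of $E$. Denote the canonical sections by $e_G$, $e_P$, $e_\Gamma$. The density of $\phi^*\mathfrak m$ is comparable to $|e_P/e_\Gamma|^2$.

Write $\phi^*\tau=e_G\tau'$, where the family $\tau'$ has no common zero. Condition \eqref{eq:good}, read at the generic points of $\Gamma$, shows that $e_\Gamma$ divides $\tau'\wedge a$. So the quotients $\tau_i'/a_i$ glue to a nowhere vanishing section $\tau_0$ of $\phi^*M-G$ on the non-reduced space $\Gamma$.

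We claim that $D=G$ near $\Gamma$. Otherwise, by the normal crossing property, some point of $\Gamma$ lies on exactly one component of $D-G$. Then $\bigl|\Phi-\log|\tau|^2\bigr|$ tends to infinity at this point. All its neighborhoods have infinite measure, which contradicts admissibility.

Put $\mathcal L=\phi^*(qM+(p-1)H)-\lfloor qD\rfloor+P$. Then
\[
\mathcal L-\Gamma=K_{\widetilde W}+\lceil\phi^*(qM+pH)-qD\rceil ,
\]
and $\phi^*(qM+pH)-qD$ is semi-ample. Hence $H^1(\mathcal L-\Gamma)=0$, and the section $\tau_0^qb\,e_P$ of $\mathcal L|_\Gamma$ lifts to $\widetilde W$. Multiply the lift by $e_{\lfloor qD\rfloor}/e_P$. Since $P$ is exceptional, the result descends to a holomorphic section $\sigma_b$ of $qM+(p-1)H$. Near a point of $\Gamma$ where $a_i\ne0$,
\[
\phi^*\sigma_b=e_G^q\bigl((\tau_i'/a_i)^qb+O(e_\Gamma/e_P)\bigr).
\]
At the generic point of $E$ this gives $\sigma_b|_E=s^qb$.

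Now let $b$ run through a finite generating family. The last formula shows that $\sum_b|\sigma_b|^2$ is comparable to $|\tau|^{2q}$ on the part of a neighborhood of $\Gamma$ where $|e_\Gamma/e_P|$ is small. Elsewhere the density of $\phi^*\mathfrak m$ is bounded. So $\frac1q\log\sum_b|\sigma_b|^2$ is admissible.
\end{proof}

\begin{proposition}\label{prop:onto}
The map $H^0(U_1,M)\to H^0(E,M)$ is onto for every line bundle $M$ on $U_1$.
\end{proposition}

\begin{proof}
By Cartan's Theorem A for $\pi_*M$, it suffices to extend a section $s$ to the germ along $E$.

Suppose first that $s$ defines a prime divisor. The weight $\log|\tau|^2$ on $M+p_1H$ is admissible. Choose $q$ such that $pH$ is globally generated for all $p\ge q$. Apply Lemma \ref{lem:step} with $p=qp_1,qp_1-1,\dots,q+1$. This yields an admissible weight on $M+H$. One more application, with $p=q=1$ and $b=1$, extends $s$.

Next, $\OO_W(-2E)=\OO_W(K_W+H)$ and $\OO_E(A)=\OO_E(K_E+H)$ have no higher cohomology, so neither has $\OO_W(-E)$. The sequence $0\to\OO_W(-E)\xrightarrow{\exp}\OO_W^*\to\OO_E^*\to1$, which is exact along $E$, shows that the germ and $E$ have the same Picard group. A general $s\ne0$ is a constant times a product of sections defining prime divisors. We extend each factor together with its line bundle and multiply.
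\end{proof}

\subsection{A monotonicity formula and proof of Theorem \ref{thm:ext}}
Fix $c\in(1,2)$ such that $-(K_W+cE)$ is ample on $E$. We can choose a smooth volume form $dV$ and $\ep_0>0$ with
\begin{equation}\label{eq:ric}
\operatorname{Ric}(dV)+c\,\omega\ge2\ep_0\omega\quad\text{on }U_1 .
\end{equation}
To do so, first achieve positivity on $E$, then multiply $dV$ by $e^{-C\rho}$. From now on the constants $C$ are independent of $M$, $\ell$, $s$ and $\delta$.

Let $s\ne0$. For $0<\delta\le1$ put
\[
I(\delta)=\min\Bigl\{\int_U|\sigma|^{2/\ell}e^{-\rho/\delta}\rho^{1-c}\,dV:\ \sigma\in H^0(U,M),\ \sigma|_E=s\Bigr\}.
\]
This is finite by Proposition \ref{prop:onto}, since $c<2$. The minimum is attained by Montel's theorem and Fatou's lemma, and $I$ is continuous because $\rho$ is bounded. Testing with one fixed extension to $U_1$ and integrating in the normal variable gives
\begin{equation}\label{eq:limit}
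\limsup_{\delta\to0}\delta^{c-2}I(\delta)\le C\int_E|s|^{2/\ell}dV_E .
\end{equation}

Fix $\delta$ and a minimizer $\sigma$. Put
\[
u=\frac1\ell\log|\sigma|^2,\qquad d\mu=e^{u-\rho/\delta}\rho^{1-c}dV,\qquad m_k=\int_U\rho^kd\mu ,
\]
and $\gamma=\ep_0\omega+dd^c\rho/\delta$.

\begin{lemma}\label{lem:orth}
Let $w$ be a smooth section of $M$ on $U$ with $w|_E=0$ and $w/\sigma\in L^2(\mu)$. For $k\ge1$,
\[
\Bigl|\int\frac w\sigma\,d\mu\Bigr|^2\le m_k\int\Bigl|\frac{\db w}\sigma\Bigr|_\gamma^2\rho^{-k}\,d\mu .
\]
\end{lemma}

\begin{proof}
Assume that the last integral is finite. The expression $\int|v/\sigma|^2\rho^{-k}d\mu$ is the squared $L^2$ norm of $v$, viewed as a top-degree form with values in $M-K_W$, for a singular metric. By \eqref{eq:ric}, the curvature of this metric is at least
\[
\Theta_M/\ell+\operatorname{Ric}(dV)+(c+k-1)\omega+dd^c\rho/\delta\ge\gamma .
\]
Since $U$ is weakly pseudoconvex and K\"ahler, the H\"ormander--Demailly theorem \cite{D1} solves $\db v=\db w$ with $\int|v/\sigma|^2\rho^{-k}d\mu$ bounded by the last integral in the statement. The section $v$ is smooth, and it vanishes on $E$ because $c+k-1>1$.

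Put $h=(w-v)/\sigma\in L^2(\mu)$. For each $\lambda\in\mathbb C$, the section $(1+\lambda h)\sigma$ is a holomorphic extension of $s$. By concavity,
\[
|1+\lambda h|^{2/\ell}\le1+\bigl(2\operatorname{Re}(\lambda h)+|\lambda h|^2\bigr)/\ell .
\]
Minimality of $\sigma$ therefore forces $\int h\,d\mu=0$. So $\int(w/\sigma)d\mu=\int(v/\sigma)d\mu$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Since $dd^c\rho\ge i\partial\rho\wedge\db\rho/\rho$, we have $|\db\rho|^2_\gamma\le\delta\rho$. Taking $w=\rho^k\sigma$ for $k=1,2$ gives $m_k\le k^2\delta\,m_{k-1}$. By H\"older's inequality,
\begin{equation}\label{eq:mom}
m_k\le C\delta^km_0\qquad(0\le k\le2).
\end{equation}

Next, glue the local fields $z\,\partial/\partial z$ with cut-off functions whose sum is $1$ near $E$. We get a smooth $(1,0)$-field $\xi$ with compact support in $U$. In every chart $\xi=z\,\partial/\partial z+z\xi_1$, where $\xi_1$ is a smooth section of $T_W(-\log E)$. Hence, on $U$,
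\begin{equation}\label{eq:xi}
\xi\log\rho=1+O(\sqrt\rho),\qquad\operatorname{div}\xi=1+O(\sqrt\rho),\qquad\db\xi=O(\sqrt\rho),
\end{equation}
where $\db\xi$ is measured as a form with values in $T_W(-\log E)$.

We need a gradient bound. Let $\eta$ be one of the local fields $\partial/\partial y_j$, $z\,\partial/\partial z$. Since $dd^cu\ge-\ep_0\omega$, we have $|\eta u|^2e^u\le\eta\bar\eta(e^u)+Ce^u$ in the sense of distributions. Multiply by a cut-off function and by $e^{-\rho/\delta}\rho^{1-c}dV$, and integrate by parts twice. The $\zeta$-derivatives of $\log\rho$ are bounded, so \eqref{eq:mom} gives
\begin{equation}\label{eq:grad}
\int_{\operatorname{supp}\xi}|\partial u|_\beta^2\,d\mu\le C\int(1+\rho/\delta)^2d\mu\le Cm_0 .
\end{equation}
Integration by parts across $E$ is justified, here and below, by replacing $\rho^{1-c}$ with $(\rho+\delta')^{1-c}$ and letting $\delta'\to0$.

Apply Lemma \ref{lem:orth} with $k=1$ to $w=\ell^{-1}\nabla_\xi\sigma$, where $\nabla$ is the Chern connection. We have $w/\sigma=\xi u$. The form $\ell\,\db w$ is the sum of $\nabla_{\db\xi}\sigma$ and a curvature term of size $O(\ell\sqrt\rho\,|\sigma|)$. So $|\db w/\sigma|^2_\gamma\le C\rho(1+|\partial u|_\beta^2)$, and \eqref{eq:mom} and \eqref{eq:grad} give
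\[
\Bigl|\int\xi u\,d\mu\Bigr|\le C\sqrt{m_1m_0}\le C\sqrt\delta\,m_0 .
\]
On the other hand, the divergence theorem gives
\[
\int\Bigl(\xi u+\bigl(1-c-\rho/\delta\bigr)\xi\log\rho+\operatorname{div}\xi\Bigr)d\mu=0 .
\]
Combining these with \eqref{eq:mom} and \eqref{eq:xi}, we get
\[
m_1/\delta\le(2-c+C\sqrt\delta)\,m_0 .
\]
Now $m_0=I(\delta)$. Using $\sigma$ as a competitor for nearby parameters shows that the upper right derivative of $I$ at $\delta$ is at most $m_1/\delta^2$. Therefore
\[
\delta^{c-2}e^{-2C\sqrt\delta}\,I(\delta)\quad\text{is non-increasing on }(0,1].
\]
By \eqref{eq:limit}, $I(1)\le C\int_E|s|^{2/\ell}dV_E$. Since $e^{-\rho}\rho^{1-c}\ge e^{-1}$ on $U$, this proves Theorem \ref{thm:ext}. \qed

\subsection{Proof of Theorem \ref{thm:lead}}
Let $U'=\{\rho<1/2\}$, and let $\Phi_t$ be the supremum of all nonpositive $(\theta+t\omega)$-psh functions on $U'$. Clearly $\Phi_t|_E\le V_t$.

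For the converse we use a standard consequence of the Ohsawa--Takegoshi theorem (see \cite{D2}). There are constants $k_0$ and $C$ such that, for any line bundle $B$ on $E$ with a semi-positive singular metric which is finite at a point $y$, the bundle $B+k_0A$ has a section of norm $1$ at $y$ and of $L^2$ norm at most $C$.

Fix $t\in[t_0,T]$ and $y$ with $V_t(y)>-\infty$. Put $M_m=mL+(\lceil mt\rceil+k_0)A$. Using the weight $mV_t\le0$, we get sections $s_m\in H^0(E,M_m)$ with
\[
|s_m(y)|^2=e^{mV_t(y)},\qquad\int_E|s_m|^2dV_E\le C,
\]
where the norms are those of the smooth metrics. Theorem \ref{thm:ext} applies with $\ell=C_1m$, where $C_1\geq1$ is independent of $m$ and $t$. Let $\sigma_m$ be the resulting extension and $u_m=\frac1m\log|\sigma_m|^2$. Then $u_m$ is $(\theta+t\omega+\frac{k_0+1}m\omega)$-psh, $u_m(y)=V_t(y)$, and $\int_Ue^{u_m/C_1}dV_W\le C$.

The sub-mean inequality gives $u_m\le C_2$ on $U'$, with $C_2$ independent of $m$, $t$ and $y$. Thus $(\limsup u_m)^*-C_2\le\Phi_t$, and so $\Phi_t|_E\ge V_t-C_2$.

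Each function $t\log\rho+\Phi_t$ is $\theta$-psh and nonpositive. By Lemma \ref{lem:loc} it is at most $\vmin+C$ near $E$, uniformly in $t$. Conversely, by \eqref{eq:upper} the function $\vmin-t_0\log\rho$ extends as a $(\theta+t_0\omega)$-psh function, so it is at most $\Phi_{t_0}+C$. This proves Theorem \ref{thm:lead}, and with it Theorem \ref{thm:restr}. \qed

\section{Examples and proof of Theorem \ref{thm:sharp}}

Here $\PP(\cdot)$ denotes a bundle of hyperplanes, $\xi$ its tautological class, and $h$ the hyperplane class of the base. Pull-backs are omitted from the notation.

\subsection{A hypersurface satisfying (H1)--(H4)}
Let $P=\PP(\OO\oplus\OO(3))$ over $\PP^3$, with fiber coordinates $w\in H^0(\xi)$ and $x\in H^0(\xi-3h)$. The class $a\xi+bh$ is ample for $a,b>0$. Let $q$ be a quadratic form of rank three and $g$ a general quintic. The hypersurface
\[
Y_0=\{wq+xg=0\}\in|\xi+2h|
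\]
is the blow-up of $\PP^3$ along the smooth curve $\{q=g=0\}$, and $K_{Y_0}=h-\xi$. The divisor $Z=Y_0\cap\{x=0\}$ is a quadric cone. Let $o$ be its vertex.

Take a general $D_0\in|2\xi+4h|$, and let $X$ be the blow-up of $P$ along $Y_0\cap D_0$. The strict transforms $Y\cong Y_0$ and $D$ are disjoint, $D\sim Y+\xi+2h$, and $A=\xi+2h$. Put
\[
L=Y+\xi+h .
\]
Then $L$ is big and $L|_Y=-h$, so $\mathbf B(L)=Y$. The bundles $A$, $L|_Y+A=\xi+h$ and $A-K_Y=2\xi+h$ are ample. Thus (H1)--(H4) hold.

The divisor $Y+\{x=0\}+4D$ belongs to $|5L|$ and has multiplicity $2$ at $o$. So the Lelong number of $\vmin$ at $o$ is at most $2/5$.

A line $l$ of the cone has $L_t\cdot l=2t-1$ and $Z\cdot l=-3$. By Lemma \ref{lem:lelong}, $V_t$ has Lelong number at least $(1-2t)/3$ along $Z$, and hence at least twice this at $o$. In any coordinates, the Lelong number of $t\log|z|^2+V_t(y)$ at $o$ is therefore at least
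\[
\max\{t,\ t+2(1-2t)/3\}\ge1/2 .
\]
These functions are uniformly quasi-psh and uniformly bounded above. So their supremum also has Lelong number at least $1/2>2/5$, and \eqref{eq:split} fails.

\subsection{A rational curve satisfying (H1)--(H4)}
Let $u_1,u_2$ be homogeneous coordinates on $\PP^1$, and let $w,z,x_1,x_2$ be the fiber coordinates of $\PP(\OO\oplus\OO(2)\oplus\OO(5)^{\oplus2})$. The hypersurface
\[
z^2=w(u_1x_1+u_2x_2)
\]
is smooth where $w\ne0$. Let $X$ be a projective resolution which does not change this part. The curve $Y=\{z=x_1=x_2=0\}$ has normal bundle $\OO(-2)\oplus\OO(-6)$. The bundle $L=\xi-h$ is big, because $\xi$ is big and $2L-\xi$ has the section $z$. The sections $zu_j$ and $x_iu_j^4$, together with $L\cdot Y=-1$, show that $\mathbf B(L)=Y$. So (H1)--(H4) hold.

Taking $\alpha=(0,1/6)$ shows that the right side of \eqref{eq:split} has Lelong number at most $1/6$ along $Y$. On the other hand, $\{w\ne0\}$ is a double cover of the total space of $\OO(-5)^{\oplus2}$, and there $L$ is the pull-back of $\OO(-1)$. Apply Proposition \ref{prop:model} to the maximum of $\vmin$ over the two sheets. This gives $\vmin\le\frac15\log|x|^2+O(1)$. Thus even the generic Lelong number differs from the one given by \eqref{eq:split}. This completes the proof of (1).

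\subsection{Sharpness of the positivity assumptions}
Let $b\ge2$ and $P=\PP(\OO\oplus\OO(b)^{\oplus2})$ over $\PP^1$. This compactifies the total space of $\OO(-b)^{\oplus2}$, which has fiber coordinates $x_1,x_2$ and zero section $C$. The surface $Y_0=\{u_1x_1+u_2x_2=0\}\in|\xi-(b-1)h|$ is the Hirzebruch surface $\mathbb F_{b+1}$, with negative section $C\sim\xi-(b+1)h$.

Let $X$ be the blow-up of $P$ along a general curve of class $2\xi$ in $Y_0$. This curve is disjoint from $C$. Let $Y$ be the strict transform of $Y_0$, and put $L=Y+2\xi$. Then $\mathbf B(L)\subset Y$, the bundle $A=\xi+(b-1)h$ is ample, and $A-K_Y=3\xi$ is nef and big. Moreover
\[
L|_Y=\xi-(b-1)h=\frac2{b+1}\,\xi+\frac{b-1}{b+1}\,C .
\]
So $t_0=0$, and $V_0$ has Lelong number at most $(b-1)/(b+1)$ at the points of $C$.

Near $C$ the bundle $L$ is the pull-back of $\OO(1-b)$. By Proposition \ref{prop:model},
\[
\vmin\le\frac{b-1}b\log|x|^2+O(1).
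\]
Hence $h_{\min,L}|_Y$ does not have minimal singularities, which proves (2). Formula \eqref{eq:main} fails as well, since its right side is at least $V_0(y)+O(1)$.

Finally, $T_Y$ is an extension of $2h$ by $2\xi-(b+1)h$. Thus $T_Y\otimes A^{\otimes\kappa}$ is Griffiths positive for $\kappa>(b+1)/(b-1)$. Letting $b\to\infty$ proves (3). \qed

\end{document}
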